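# Feedback Capacity Regions of Multi-Antenna Gaussian Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine two capacity regions of the two-receiver multi-antenna Gaussian broadcast channel (BC) with independent noises and output feedback. Both results hold at every power and for any number of transmit antennas.

The first result is for degraded message sets, when the receiver with the private message has one antenna. The private message is then conveyed as if this receiver also owned all the antennas of the other receiver, subject only to its own capacity. The second result gives the entire region, with a common and two private messages, for statistically equivalent receivers with any number of antennas.

In both cases the capacity region equals the enhanced-channel outer bound of Ozarow and Leung. We also show that this bound is not the capacity region in general. With two transmit antennas and single-antenna receivers, it can strictly exceed the sum capacity.

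**Index Terms:** Broadcast channel, channel capacity, degraded message sets, feedback, MIMO.

## I. Introduction

Feedback does not enlarge the capacity region of a physically degraded BC [2], but it does enlarge that of the scalar Gaussian BC with independent noises [3]. Wu and Wigger [1] showed that such gains occur for a large class of BCs, even at small feedback rates. Their schemes relay a compressed version of one receiver's outputs to the other receiver. This moves the achievable region towards that of an *enhanced* BC, in which one receiver observes both outputs. Other general achievable regions are given in [4], [5].

For Gaussian BCs, most work concerns linear-feedback schemes [3], [6]–[8]. The best linear-feedback region is known when the transmitter or both receivers have one antenna [9]. The scalar sum capacity is known asymptotically at high power [10], and the capacity region is known for physically degraded vector channels [11]. We are not aware of a published finite-power capacity region for a multi-antenna Gaussian BC on which feedback helps.

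In this paper we ask whether feedback can close the whole gap to the enhanced BC. Our results are as follows.

- **Degraded message sets (Theorem 1).** The gap can be closed whenever the receiver that wants both messages has one antenna. The transmitter and the other receiver may have any number of antennas, and the channel need not be degraded.
- **Equivalent receivers (Theorem 2).** The gap can be closed for all three messages whenever the two channel matrices have the same Gram matrix.
- **Private messages in general (Theorem 3).** The gap cannot always be closed, even with two transmit antennas and single-antenna receivers.

The capacity region for arbitrary channel matrices and all three messages remains open.

Sections II and III contain the model and earlier bounds, and Section IV explains the main coding idea. Sections V and VI present the results and examples. Section VII describes the coding schemes, and Section VIII discusses related setups. The analyses are in the appendices.

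### A. Notation

Logarithms are binary, and $\mathsf h(\cdot)$ denotes differential entropy. We write $X^n=(X_1,\dots,X_n)$, and $A\preceq B$ when $B-A$ is positive semidefinite.

## II. Channel Model

At time $t$ the transmitter sends $X_t\in\mathbb R^m$, and Receiver $i\in\{1,2\}$ observes

$$Y_{i,t}=H_iX_t+Z_{i,t}\in\mathbb R^{d_i}.\tag{1}$$

All noise entries are independent standard Gaussians. We write $H$, $Y_t$, $Z_t$ for the stacked matrices and vectors. If $d_i=1$, we write $H_i=h_i^T$.

The messages $M_0,M_1,M_2$ are independent and uniform, with rates $R_0,R_1,R_2$. Receiver $i$ decodes $(M_0,M_i)$ from $Y_i^N$. The input $X_t$ is a function of the messages and of $Y^{t-1}$. Given a compact set $\mathcal K$ of positive semidefinite matrices, we require

$$\frac1N\sum_{t=1}^N\mathbb E[X_tX_t^T]\preceq K\quad\text{for some }K\in\mathcal K.\tag{2}$$

This covers total-power, per-antenna and covariance constraints.

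The capacity region $\mathcal C_{\rm Fb}$ is the closure of the set of triples $(R_0,R_1,R_2)$ achievable with vanishing average error probability. *Degraded message sets* means $R_1=0$.

For $B\succeq0$, define

$$C_i(B)=\tfrac12\log\det(I+H_iBH_i^T),\qquad C_{12}(B)=\tfrac12\log\det(I+HBH^T).$$

Let $\Gamma(B)=B-BH_1^T(I+H_1BH_1^T)^{-1}H_1B$ be the error covariance for estimating $X\sim\mathcal N(0,B)$ from $Y_1$. Then

$$w^T\Gamma(B)w=\min_z\big\{(w-H_1^Tz)^TB(w-H_1^Tz)+\|z\|^2\big\},\tag{3}$$

$$C_{12}(B)-C_1(B)=\tfrac12\log\det\big(I+H_2\Gamma(B)H_2^T\big).\tag{4}$$

By (3), the map $\Gamma$ is monotone.

## III. Previous Inner and Outer Bounds

### A. Without feedback

The capacity region without feedback is known [12], [13]. For degraded message sets, it consists of the pairs satisfying

$$R_0\le C_1(K)-C_1(B),\qquad R_2\le C_2(B),\qquad R_0+R_2\le C_2(K)\tag{5}$$

for some $K\in\mathcal K$ and $0\preceq B\preceq K$.

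### B. With feedback

Revealing $Y_1$ to Receiver 2 makes the BC physically degraded [2], [3], [11]. Accordingly, let $\mathcal C^{(1)}_{\rm Enh}(K)$ be the set of nonnegative pairs $(r,r')$ such that, for some $0\preceq B\preceq K$,

$$r\le C_1(K)-C_1(B),\qquad r'\le C_{12}(B).\tag{6}$$

The same set is obtained from the constraints

$$r\le C_1(K)-C_1(B),\qquad r+r'\le C_1(K)+C_{12}(B)-C_1(B).\tag{7}$$

Indeed, (6) implies (7). Conversely, if (7) holds with $r'>C_{12}(B)$, move $B$ along the segment towards $K$ until $C_{12}(B)=r'$. By the monotonicity of (4), this is possible and preserves the sum constraint, which then gives (6).

Define $\mathcal C^{(2)}_{\rm Enh}(K)$ by replacing $C_1$ with $C_2$. Let $\mathcal C_{\rm Enh}$ be the set of nonnegative triples such that, for some $K\in\mathcal K$,

$$(R_0+R_1,R_2)\in\mathcal C^{(1)}_{\rm Enh}(K),\qquad (R_0+R_2,R_1)\in\mathcal C^{(2)}_{\rm Enh}(K).$$

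**Proposition 1 (Ozarow–Leung bound, vector form).** $\mathcal C_{\rm Fb}\subseteq\mathcal C_{\rm Enh}$.

*Proof:* See Appendix A. We include a proof because its intermediate steps are needed for Theorem 3.

## IV. Motivation: A Simple Scheme

Consider degraded message sets over a scalar channel. A receiver that observed both outputs could obtain $M_2$ at rate $C_{12}(B)$ from a Schalkwijk–Kailath signal of power $B$ [14]. Receiver 2 cannot decode this signal, because its recursion involves $Y_1$. We repair this in two steps.

First, we add a second signal that is a filtered version of Receiver 1's past outputs. Receiver 1 can subtract it. We choose the filter so that the two dependencies on $Y_1$ cancel. The sum then follows a recursion driven by $Y_2$ alone, and Receiver 2 decodes at the full rate $C_{12}(B)$.

Second, we recover the power spent on the added signal. We run many copies of the recursion in parallel, and at each step we mix them by an orthogonal matrix selected by $M_0$. A receiver that knows $M_0$ can undo the mixing. Without $M_0$, its outputs look like white Gaussian noise of full power. The difference between the two entropies carries the common message.

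What must be checked is that the added signal fits within the input constraint. Lemma 1 shows that it does, also with several transmit antennas, whenever $R_0+R_2\le C_2(K)$.

## V. New Capacity Results

**Theorem 1 (Degraded message sets).** Let $d_2=1$, and let $m$, $d_1$, $H_1$, $h_2$ and $\mathcal K$ be arbitrary. Then $(R_0,0,R_2)\in\mathcal C_{\rm Fb}$ if and only if

$$R_0\le C_1(K)-C_1(B),\qquad R_2\le C_{12}(B),\qquad R_0+R_2\le C_2(K)\tag{8}$$

for some $K\in\mathcal K$ and $0\preceq B\preceq K$.

*Proof:* The constraints (8) describe the face $R_1=0$ of $\mathcal C_{\rm Enh}$, so the converse is Proposition 1. For achievability, see Section VII-A. ∎

Thus feedback replaces $C_2(B)$ in (5) by $C_{12}(B)$ and changes nothing else.

A private message for Receiver 1 can be sent as a common message. Theorem 1 and Proposition 1 therefore also give the following.

**Corollary 1.** Let $d_2=1$ and $\mathcal K=\{K\}$. A triple with $R_0+R_1+R_2\le C_2(K)$ lies in $\mathcal C_{\rm Fb}$ if and only if $(R_0+R_1,R_2)\in\mathcal C^{(1)}_{\rm Enh}(K)$.

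**Theorem 2 (Equivalent receivers).** For any $H_1,H_2$, the region $\mathcal C_{\rm Fb}$ contains all nonnegative triples satisfying

$$R_0+\max\{R_1,R_2\}\le\min_{i\in\{1,2\}}\big(C_i(K)-C_i(B)\big),\qquad \min\{R_1,R_2\}\le C_{12}(B)\tag{9}$$

for some $K\in\mathcal K$ and $0\preceq B\preceq K$. If $H_1^TH_1=H_2^TH_2$, these triples form the capacity region, and $\mathcal C_{\rm Fb}=\mathcal C_{\rm Enh}$.

*Proof:* For achievability, see Section VII-B. If the Gram matrices agree, then $C_1=C_2$. A triple in $\mathcal C_{\rm Enh}$ with $R_1\ge R_2$ then satisfies (9) by (6). The case $R_2\ge R_1$ is symmetric. ∎

**Theorem 3 (The bound is not tight in general).** Let $m=2$ and $d_1=d_2=1$, with total power $P>0$. Suppose that $h_1$ and $h_2$ have equal norms, are neither parallel nor orthogonal, and satisfy $P\|h_1\|^2\le1$. Then

$$\max_{(0,R_1,R_2)\in\mathcal C_{\rm Fb}}(R_1+R_2)<\max_{(0,R_1,R_2)\in\mathcal C_{\rm Enh}}(R_1+R_2).$$

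*Proof:* See Appendix E.

## VI. Examples

**Example 1.** Consider a scalar BC with signal-to-noise ratios $0<S_1<S_2$. Choose $B/K=(S_2-S_1)/(S_2+S_1^2)$. Then all three constraints in (8) hold with equality at

$$R_0=\tfrac12\log\big(1+S_1^2/S_2\big),\qquad R_0+R_2=\tfrac12\log(1+S_2).$$

The weaker receiver thus decodes a positive rate while the stronger receiver operates at its capacity. Without feedback, and also in the region of [1, Corollary 1], this sum rate forces $R_0=0$.

For $S_1=2.5$ and $S_2=10$, one of the Gaussian examples in [1], we obtain $R_0\approx0.35$ at sum rate $1.73$.

**Example 2.** Let $H_1=H_2=I_m$, with total power $mp$. The function $t\mapsto\frac12\log(2\cdot4^t-1)$ is concave, so multiples of the identity are optimal in (9). The sum capacity for private messages is

$$m\log(1+2b),\qquad\text{where }b\ge0\text{ solves }(1+b)(1+2b)=1+p.$$

Without feedback it is $\frac m2\log(1+p)$. For $p=5$ the two values are about $1.58m$ and $1.29m$. Their ratio tends to $4/3$ as $p\to0$.

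## VII. Coding Schemes

### A. Coding Scheme I: Cancellation and rotation (Theorem 1)

Fix $K$ and a pair $(R_0,R_2)$ satisfying (8). If $R_0+R_2\le C_1(K)$, both receivers can decode both messages from one Gaussian codebook. Otherwise we use the following lemma.

**Lemma 1.** Suppose (8) holds and $R_0+R_2>C_1(K)$. Then there are $f,g\in\mathbb R^m$ such that, with

$$j=\|H_1f\|^2,\qquad s=h_2^Tf,\qquad c=\frac{s^2}{1+j},$$

the following hold:

1. $R_0\le C_1(K)-\frac12\log(1+j)$ and $R_0+R_2=C_1(K)+\frac12\log(1+c)$.
2. $c>j$ and $h_2^Tg=1$.
3. $ff^T+q\,gg^T\preceq K$, where $q=js^2/(c-j)$.

*Proof:* See Appendix B.

Put $a=\sqrt{1+j+s^2}$ and $\theta=(1+j)/a$.

*1) Basic recursion:* Let $\epsilon_1\sim\mathcal N(0,1)$, $u_1\sim\mathcal N(0,q)$ and $W_1,\dots,W_n\sim\mathcal N(0,K-ff^T-qgg^T)$ be independent. For $t=1,\dots,n$, set

$$X_t=f\epsilon_t+gu_t+W_t,\tag{10a}$$

$$N_{i,t}=Y_{i,t}-H_i(gu_t+W_t)=H_if\epsilon_t+Z_{i,t},\tag{10b}$$

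$$\epsilon_{t+1}=a\epsilon_t-\frac{(H_1f)^TN_{1,t}+sN_{2,t}}{a},\tag{10c}$$

$$u_{t+1}=\theta u_t+\frac sa(H_1f)^TN_{1,t}.\tag{10d}$$

*2) Super-letters:* Run $L$ copies of (10), arranged as the columns of matrices $\mathbf X_t$ and $\mathbf Y_{i,t}$. Let $O_1,\dots,O_n$ be independent, uniformly distributed $L\times L$ orthogonal matrices.

In step $t$, the transmitter sends the $L$ columns of $\mathbf X_tO_t$, and Receiver $i$ observes a matrix $\tilde{\mathbf Y}_{i,t}$. The transmitter continues the recursions with $\mathbf Y_{i,t}=\tilde{\mathbf Y}_{i,t}O_t^T$.

Let $\Theta$ collect the $L$ values of $\epsilon_1$. Let $U$ collect $O^n$ and all copies of $(u_1,W^n)$. These $nL$ channel uses form one use of a memoryless BC with input $(U,\Theta)$ and outputs $\tilde{\mathbf Y}_1^n$ and $\tilde{\mathbf Y}_2^n$.

*3) Codebook generation and encoding:* Over $k$ super-letters, draw i.i.d. cloud centers $U^k(m_0)$ and satellites $\Theta^k(m_0,m_2)$ from the above distributions. The transmitter uses the codewords indexed by $(M_0,M_2)$.

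*4) Decoding:* Receiver 1 looks for a unique $m_0$ whose normalized information density exceeds $I(U;\tilde{\mathbf Y}_1^n)-\delta$. Receiver 2 looks for a unique pair $(m_0,m_2)$ that passes the corresponding tests for both $I(\Theta;\tilde{\mathbf Y}_2^n|U)$ and $I(U,\Theta;\tilde{\mathbf Y}_2^n)$.

*5) Analysis:* See Appendix C.

### B. Coding Scheme II: Sending the sum of the messages (Theorem 2)

The excess of the larger private message can be moved into the common message. It therefore suffices to achieve $R_1=R_2=R$ whenever

$$0<R<C_{12}(B),\qquad R_0+R<\min_i\big(C_i(K)-C_i(B)\big).\tag{11}$$

The case $R=0$ needs only a Gaussian codebook.

Write $B=\sum_kf_kf_k^T$ with the vectors $Hf_k$ mutually orthogonal. Terms with $Hf_k=0$ can be removed from $B$ without changing (11). Put $a_k=\sqrt{1+\|Hf_k\|^2}$, so that $\sum_k\log a_k=C_{12}(B)$.

Split $R=\sum_kr_k$ with $0<r_k<\log a_k$. Let $Q_k=\lfloor2^{nr_k}\rfloor$ and $\Delta_k=\sqrt{12/(Q_k^2-1)}$.

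Transmission takes place in blocks of length $n$. Every block except the last carries a fresh common submessage and fresh private submessages $m_{k,1},m_{k,2}\in\{0,\dots,Q_k-1\}$.

*1) Codebook generation:* For each block, independently draw codewords $W^n$ with i.i.d. $\mathcal N(0,K-B)$ symbols. They are indexed by the common submessage and by an update taking $\prod_k(3Q_k)$ values.

*2) Encoding:* Select $W^n$ using the previous block's update. Put $\mu_k=(m_{k,1}+m_{k,2})\bmod Q_k$ and $\epsilon_{k,1}=\Delta_k\big(\mu_k-\frac{Q_k-1}2\big)$. With $N_t=Y_t-HW_t$, set

$$X_t=W_t+\sum_kf_k\epsilon_{k,t},\qquad \epsilon_{k,t+1}=a_k\epsilon_{k,t}-\frac{(Hf_k)^TN_t}{a_k}.\tag{12}$$

At the end of the block, the transmitter computes

$$\sigma_{k,i}=\frac{Q_k-1}{4}+\frac1{\Delta_k}\sum_{t=1}^na_k^{-t-1}(H_if_k)^TN_{i,t},\qquad i\in\{1,2\}.$$

The update consists, for each $k$, of

$$\ell_k=(m_{k,1}-\lfloor\sigma_{k,1}\rfloor)\bmod Q_k,\qquad \kappa_k=\mu_k-\lfloor\sigma_{k,1}\rfloor-\lfloor\sigma_{k,2}\rfloor.$$

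If $\kappa_k\notin\{0,1,2\}$, it is replaced by $0$. The first block uses a fixed update, and the last block sends only $W^n$.

*3) Decoding:* Receiver $i$ decodes the codewords $W^n$, subtracts them, and computes $\sigma_{k,i}$. Modulo $Q_k$, the estimates are

$$\hat m_{k,1}=\ell_k+\lfloor\sigma_{k,1}\rfloor,\qquad \hat m_{k,2}=\lfloor\sigma_{k,2}\rfloor+\kappa_k-\ell_k.\tag{13}$$

*4) Analysis:* See Appendix D.

## VIII. Related Setups and Previous Works

### A. One-sided and rate-limited feedback

If $m=1$, Theorem 1 needs feedback only from Receiver 2. In that case equation (18) in Appendix C generates the whole input from $Y_2$.

For any $m$, each interior point of the region in Theorem 1 is achievable with finite feedback rates, as in the model of [1]. To see this, let the receivers apply finite quantizers that never increase magnitude and that converge locally uniformly to the identity. For fixed $n$ and $L$, the inputs and outputs of a super-letter then converge in mean square to their unquantized versions. The claim follows from the lower semicontinuity of mutual information, since $I(\Theta;\tilde{\mathbf Y}_2^n|U)=I(\Theta;\tilde{\mathbf Y}_2^n,U)$.

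### B. Origins of the techniques

Scheme I shares with [1] the idea of sending Receiver 2 a signal that Receiver 1 already knows. Here that signal is analog, so no compression rate is subtracted from the sum rate. The outer code is superposition coding for degraded message sets [15]. Signalling with random orthogonal matrices is familiar from unitary space-time modulation [16].

Scheme II is a Gaussian counterpart of the "poison and remedy" strategy for erasure BCs [17]. That strategy first sends the sum of two packets and later sends one packet that resolves the sum at both receivers. The counterpart works because the Schalkwijk–Kailath estimate is a sum of two terms, one computable at each receiver.

Fisher-information converses for degraded vector BCs appear in [18]. Conditioning on the joint past outputs in Appendix E follows the dependence-balance idea of Hekstra and Willems [19]. The last step of that proof is a stability argument in the spirit of the Darmois–Skitovich theorem.

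### C. Open cases

We do not determine the region for degraded message sets when $d_2\ge2$ and the receivers are not equivalent. We also do not treat correlated noises. Theorem 3 proves that a gap exists but does not give its size.

## Appendix A: Proof of Proposition 1

Take a sequence of codes with vanishing error probability and convergent rates. Let $Q$ be a uniform time index, and put

$$X=X_Q,\quad Y=Y_Q,\quad T=(Q,Y^{Q-1}),\quad U_i=(T,M_0,M_i),\quad K_N=\mathbb E[XX^T].$$

Apply Fano's inequality to $I(M_0,M_1;Y_1^N)$ and to $I(M_2;Y^N|M_0,M_1)$. This gives

$$R_0+R_1\le \mathsf h(Y_1)-\mathsf h(Y_1|U_1)+o(1)\le C_1(K_N)-I(X;Y_1|U_1)+o(1)\tag{14}$$

and $R_2\le I(X;Y|U_1)+o(1)$. Adding the two bounds,

$$R_0+R_1+R_2\le C_1(K_N)+I(X;Y_2|Y_1,U_1)+o(1).\tag{15}$$

Define

$$\hat X=\mathbb E[X|U_1,Y_1],\quad D=X-\hat X,\quad S=\mathbb E[DD^T],\quad \hat Z=\mathbb E[Z_1|U_1,Y_1].$$

Then $Z_1=\hat Z-H_1D$. By orthogonality,

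$$J:=\mathbb E[\hat Z\hat Z^T]=I-H_1SH_1^T,\qquad \mathbb E[\hat X\hat Z^T]=-\mathbb E[DZ_1^T]=SH_1^T.$$

The matrix $J$ is invertible because $\mathbb E[\hat ZY_1^T]=I$. Put

$$B=S+SH_1^TJ^{-1}H_1S,\qquad X'=\hat X-SH_1^TJ^{-1}\hat Z.\tag{16}$$

Direct calculation gives

$$\mathbb E[X'X'^T]=K_N-B,\qquad I+H_1BH_1^T=J^{-1},\qquad \Gamma(B)=S.\tag{17}$$

In particular, $0\preceq B\preceq K_N$.

We use the matrix form of Stam's inequality [20]: a random vector with a smooth density, finite second moment and Fisher information matrix $F$ has entropy at least $\frac12\log\det(2\pi eF^{-1})$.

Given $U_1$, the score of $Y_1$ is $-\hat Z$, so its average Fisher information matrix is $J$. By Stam's inequality and the concavity of $\log\det$,

$$I(X;Y_1|U_1)\ge-\tfrac12\log\det J=C_1(B).$$

The Gaussian maximum-entropy bound and (4) give

$$I(X;Y_2|Y_1,U_1)\le\tfrac12\log\det(I+H_2SH_2^T)=C_{12}(B)-C_1(B).$$

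Substitute these two bounds into (14) and (15), and pass to a subsequence along which all matrices converge. This yields (7). The same argument with the receivers exchanged uses the same $K_N$. Since the regions grow with $K$ and $\mathcal K$ is compact, the proposition follows. ∎

## Appendix B: Proof of Lemma 1

**Reduction to rank one.** Write

$$c(f)=h_2^T\Gamma(ff^T)h_2=\frac{(h_2^Tf)^2}{1+\|H_1f\|^2}.$$

We claim that for every $B\succeq0$ there is an $f$ with $ff^T\preceq B$ and $c(f)=h_2^T\Gamma(B)h_2$.

If the latter quantity is zero, take $f=0$. Otherwise, let $z$ attain the minimum in (3) for $h_2$, and put $w=h_2-H_1^Tz$. The minimizer is characterized by $z=H_1Bw$, and $Bw\ne0$ because the minimum is positive. Take $f=Bw/\sqrt{w^TBw}$. Then $ff^T\preceq B$ and $ff^Tw=Bw$. Hence the same $z$ is optimal for $ff^T$, with the same value.

**Choice of $f$.** Define $c>0$ by $R_0+R_2=C_1(K)+\frac12\log(1+c)$. By (7), (4) and the claim, the compact set

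$$\mathcal F=\{f:\ ff^T\preceq K,\ c(f)\ge c\}$$

contains a vector with $R_0\le C_1(K)-\frac12\log(1+\|H_1f\|^2)$.

Choose $f\in\mathcal F$ minimizing $j=\|H_1f\|^2$. After shrinking $f$ and changing its sign if necessary, we have $c(f)=c$ and $s>0$. This proves Part 1.

If $j=0$, then $q=0$, and $g=f/s$ satisfies Parts 2 and 3. Assume from now on that $j>0$.

**The remaining power.** Let $q_0=h_2^T(K-ff^T)h_2$. Put $b=(K-ff^T)h_2/\sqrt{q_0}$ if $q_0>0$, and $b=0$ otherwise. Then $ff^T+bb^T\preceq K$ and $h_2^Tb=\sqrt{q_0}$. We claim that

$$\|H_1b\|^2\ge q_0j/s^2.$$

Suppose not, and let $f_\phi=f\cos\phi+b\sin\phi$, so that $f_\phi f_\phi^T\preceq K$. For small $\phi>0$,

$$h_2^Tf_\phi>s,\qquad \|H_1f_\phi\|\le\sqrt j\cos\phi+\|H_1b\|\sin\phi<\frac{\sqrt j}{s}\,h_2^Tf_\phi.$$

Then $sf_\phi/(h_2^Tf_\phi)$ lies in $\mathcal F$ and contradicts the minimality of $j$. This proves the claim.

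Consequently,

$$\det(I+H_1KH_1^T)\ge1+j+\|H_1b\|^2\ge1+j+\frac{q_0j}{s^2}.$$

The constraint $R_0+R_2\le C_2(K)$ therefore implies

$$(1+c)\Big(1+j+\frac{q_0j}{s^2}\Big)\le1+s^2+q_0.$$

Using $s^2=c(1+j)$, this simplifies to $js^2\le q_0(c-j)$. Hence $c>j$ and $0<q\le q_0$. The vector $g=b/\sqrt{q_0}$ satisfies Parts 2 and 3. ∎

## Appendix C: Analysis of Scheme I (Theorem 1)

**One copy.** Let $U_0=(u_1,W^n)$. Equation (10c) says that $\epsilon_{t+1}=a(\epsilon_t-\mathbb E[\epsilon_t|N_t])$. By induction, $\epsilon_t$ is standard Gaussian and independent of $(U_0,N^{t-1})$. The vectors $N_t$ are therefore i.i.d. and independent of $U_0$.

The variable $u_t$ is a function of $u_1$ and $N_1^{t-1}$. Its variance remains $q$, because $a^2=(1+j)(1+c)$ and

$$\theta^2q+\frac{s^2}{a^2}j(1+j)=\frac{(1+j)q+js^2}{1+c}=q.$$

Thus $X_t\sim\mathcal N(0,K)$ for every $t$.

Given $U_0$, the map from $N_1^n$ to $Y_1^n$ is affine and triangular with unit diagonal. Hence

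$$\mathsf h(Y_1^n|U_0)=n\,\mathsf h(Z_1)+\tfrac n2\log(1+j).$$

For Receiver 2, put $x_t=s\epsilon_t+u_t$ and $y_t=Y_{2,t}-h_2^TW_t$. Then $y_t=x_t+Z_{2,t}=N_{2,t}+u_t$. In $x_{t+1}$, the terms of (10c) and (10d) involving $N_{1,t}$ cancel. Since $\theta+s^2/a=a$, we obtain

$$x_{t+1}=ax_t-\frac{s^2}{a}y_t.\tag{18}$$

This has two consequences. First, $x_t$ is a function of $(U_0,\epsilon_1,Y_2^{t-1})$, so

$$\mathsf h(Y_2^n|U_0,\epsilon_1)=n\,\mathsf h(Z_2).$$

Second, $x_1=s^2\sum_{t=1}^na^{-t-1}y_t+a^{-n}x_{n+1}$. So $\epsilon_1=(x_1-u_1)/s$ can be estimated from $(U_0,Y_2^n)$ with mean-square error $a^{-2n}(1+q/s^2)$. Therefore

$$I(\epsilon_1;Y_2^n|U_0)\ge n\log a-\tfrac12\log(1+q/s^2).$$

**Effect of the rotations.** The noise is rotation invariant. Hence the $L$ unrotated copies are i.i.d. and independent of $O^n$. Conditioned on $U$, the three quantities above are simply multiplied by $L$. Moreover, for each fixed $t$, the columns of $\tilde{\mathbf Y}_{i,t}$ are i.i.d. $\mathcal N(0,I+H_iKH_i^T)$.

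It remains to bound the dependence between different steps. Fix $i$ and $t$, write $d=d_i$, and assume $L\ge d$. Take a polar decomposition $H_i\mathbf X_t=GV_0$, where $G$ is a $d\times d$ positive semidefinite matrix and $V_0$ has orthonormal rows. Then

$$\tilde{\mathbf Y}_{i,t}=GV+\tilde{\mathbf Z},\qquad V=V_0O_t,$$

where $\tilde{\mathbf Z}$ is the channel noise. The matrix $V$ is uniform over the matrices with orthonormal rows. Furthermore, $V$, $\tilde{\mathbf Z}$ and the pair $(G,\tilde{\mathbf Y}_i^{t-1})$ are independent. Thus

$$I(\tilde{\mathbf Y}_{i,t};\tilde{\mathbf Y}_i^{t-1})\le I(G;GV+\tilde{\mathbf Z}\,|\,V)=I(G;G+\tilde{\mathbf Z}V^T).$$

The last term is the mutual information of a $d^2$-dimensional white Gaussian channel with total input power $L\operatorname{tr}(H_iKH_i^T)$. It is therefore $O(\log L)$, uniformly in $t$. By the chain rule,

$$\mathsf h(\tilde{\mathbf Y}_i^n)\ge nL\big(\mathsf h(Z_i)+C_i(K)\big)-n\,O(\log L).$$

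As $n,L\to\infty$, we conclude that

$$\begin{aligned}
\tfrac1{nL}I(U;\tilde{\mathbf Y}_1^n)&\ge C_1(K)-\tfrac12\log(1+j)-o(1),\\
\tfrac1{nL}I(\Theta;\tilde{\mathbf Y}_2^n|U)&\ge\log a-o(1),\\
\tfrac1{nL}I(U,\Theta;\tilde{\mathbf Y}_2^n)&\ge C_2(K)-o(1).
\end{aligned}\tag{19}$$

**Error probability.** Fix $n$ and $L$. By the law of large numbers, the transmitted codewords pass the decoding tests with probability tending to one as $k\to\infty$.

A false candidate passes the relevant test with probability at most $2^{-k(I-\delta)}$, where $I$ is the mutual information of that test. At Receiver 2, we use the conditional test when only $m_2$ is wrong and the joint test when $m_0$ is wrong. So the error probability vanishes if the common, private and sum rates are below the three left-hand sides of (19).

**Input constraint.** All inputs lie in the range of $K$. By the law of large numbers, the left-hand side of (2) for the random codebook converges in probability to $K$. After appending an arbitrarily small fraction of zero inputs, (2) holds with probability tending to one. Hence a deterministic code meets both the error requirement and (2).

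**Conclusion.** Consider the pair $\big(C_1(K)-\frac12\log(1+j),\ \log a\big)$. By Lemma 1, its sum equals $R_0+R_2\le C_2(K)$, so it is achievable by (19). Its first component is at least $R_0$. Sending part of $M_2$ inside the common message then achieves $(R_0,R_2)$. ∎

## Appendix D: Analysis of Scheme II (Theorem 2)

By the orthogonality of the vectors $Hf_k$, the recursion (12) reads

$$\epsilon_{k,t+1}=\frac{\epsilon_{k,t}-(Hf_k)^TZ_t}{a_k}.$$

The variables $\epsilon_{k,t}$ have mean zero and variance one, and they are independent across $k$. They are also independent of the codebooks and of the current codeword index. The input constraint is therefore met as in Appendix C.

If the $\epsilon_{k,1}$ were Gaussian, the vectors $N_t$ would be i.i.d. $\mathcal N(0,I+HBH^T)$. The actual initial values change $N^n$ by a geometrically decaying sequence whose expected total energy is bounded.

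Receiver $i$ decodes $W^n$ by thresholding

$$\frac1n\sum_{t=1}^n\log\frac{\gamma_B(Y_{i,t}-H_iW_t)}{\gamma_K(Y_{i,t})},$$

where $\gamma_A$ is the $\mathcal N(0,I+H_iAH_i^T)$ density. In the last block, the receiver first adds artificial Gaussian noise of covariance $H_iBH_i^T$.

For the true codeword, the statistic converges in probability to $C_i(K)-C_i(B)$. For an independent codeword, the product of the ratios has mean one for every output sequence. By Markov's inequality, such a codeword exceeds a threshold $\tau$ with probability at most $2^{-n\tau}$. The codebook rate is at most $R_0+R+O(1/n)$, so by (11) both receivers decode $W^n$ reliably.

Unrolling (12) gives

$$\mu_k=\sigma_{k,1}+\sigma_{k,2}+e_k,\qquad e_k=\frac{a_k^{-n}\epsilon_{k,n+1}}{\Delta_k},\qquad \mathbb E[e_k^2]\le\frac{Q_k^2a_k^{-2n}}{12}\to0.$$

When $|e_k|<1$, the integer $\kappa_k$ lies in $\{0,1,2\}$, and both estimates in (13) are correct. Letting first $n$ and then the number of blocks tend to infinity completes the proof. ∎

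## Appendix E: Proof of Theorem 3

After an orthogonal change of the input, and a sign change of $Y_2$ if necessary, we may take $h_1=(\alpha,\beta)^T$ and $h_2=(\alpha,-\beta)^T$ with $\alpha>\beta>0$. Let $R^*>0$ be the largest $R$ with $(0,R,R)\in\mathcal C_{\rm Enh}$.

Suppose the theorem is false, and take codes that approach the sum capacity. Concatenate each code with its mirror image, obtained by negating the second input and exchanging the receivers. The resulting codes have equal private rates and diagonal covariance $K_N$. Their rates converge to at least $R^*$, and hence to $R^*$ by Proposition 1.

We use the variables of Appendix A, along a subsequence on which all matrices converge. Let $K=\operatorname{diag}(k_1,k_2)$ be the limit of $K_N$. Besides (14) and (15), these codes satisfy

$$I(X;Y|T)=\tfrac1NI(M_1,M_2;Y^N)\le2R^*+o(1).\tag{20}$$

We will show that (20) is impossible.

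**Step 1: $K$ is nondegenerate.** For diagonal matrices the two enhanced regions coincide. Hence $K$ maximizes the symmetric rate in $\mathcal C^{(1)}_{\rm Enh}$ over the diagonal matrices of trace at most $P$.

Put $\sigma=h_1^TKh_1\le1$. By (7) and the rank-one reduction in Appendix B, $(R,R)\in\mathcal C^{(1)}_{\rm Enh}(K)$ if and only if some $f$ with $ff^T\preceq K$ satisfies

$$4^R\le\frac{1+\sigma}{1+(h_1^Tf)^2},\qquad 16^R\le(1+\sigma)\Big(1+\frac{(h_2^Tf)^2}{1+(h_1^Tf)^2}\Big).\tag{21}$$

Suppose $k_2=0$. An optimal vector can be written as $f=(x\sqrt{k_1},0)^T$ with $0<x<1$, since $x=1$ gives $R=0$ and $x=0$ is improved by a small positive $x$. Consider

$$K_\delta=\operatorname{diag}(k_1-\delta,\delta),\qquad f_\delta=\big(x\sqrt{k_1-\delta},\,-\sqrt{(1-x^2)\delta}\big)^T.$$

Then $|h_1^Tf|$ decreases and $|h_2^Tf|$ increases, both by order $\sqrt\delta$, while $\sigma$ changes by $O(\delta)$. Both bounds in (21) increase, which is a contradiction. The case $k_1=0$ is analogous.

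Next suppose $\alpha^2k_1=\beta^2k_2$. For $K_\delta=\operatorname{diag}(k_1+\delta,k_2-\delta)$ we have $\sigma_\delta=\sigma+(\alpha^2-\beta^2)\delta$ and $h_1^TK_\delta h_2=O(\delta)$. So there is a feasible $f$ with $h_1^Tf=0$ and $(h_2^Tf)^2=\sigma_\delta-O(\delta^2)$. This gives $4^R>1+\sigma\ge4^{R^*}$, again a contradiction.

We can therefore rescale the input so that $K=I$. The channel vectors become $\eta_1=(\alpha',\beta')^T$ and $\eta_2=(\alpha',-\beta')^T$, where

$$\alpha',\beta'>0,\qquad \sigma=\alpha'^2+\beta'^2\le1,\qquad \rho:=\eta_1^T\eta_2\ne0.$$

**Step 2: Structure of the optimum.** Substitute $v=f/\sqrt{1+(\eta_1^Tf)^2}$ in (21). The condition $\|f\|\le1$ becomes $v\in\mathcal E$, where

$$\mathcal E=\{v:\|v\|^2+(\eta_1^Tv)^2\le1\}=\{v:vv^T\preceq\Gamma(I)\}.$$

Let $p(c)$ be the minimum of $(\eta_1^Tv)^2$ over $v\in\mathcal E$ with $(\eta_2^Tv)^2=c$. Put

$$c_0=\sigma-\frac{\rho^2}{\sigma},\qquad c_1=\sigma-\frac{\rho^2}{1+\sigma}.$$

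The function $p$ is defined and continuous on $[0,c_1]$, and it vanishes exactly on $[0,c_0]$. Since $\sqrt p$ is convex in $\sqrt c$, the function $p$ is strictly increasing on $[c_0,c_1]$. By (21),

$$4^{R^*}=\max_c\ \min\Big\{(1+\sigma)(1-p(c)),\ \sqrt{(1+\sigma)(1+c)}\Big\}.$$

At $c_0$ the second term is strictly smaller, because $c_0<\sigma$.

At $c_1$ the only feasible vectors are $\pm\Gamma(I)\eta_2/\sqrt{c_1}$. With $\lambda=\rho^2/(1+\sigma)^2\in(0,1)$, this gives $p(c_1)=\lambda/c_1\ge\lambda$. The first term is then at most $(1+\sigma)(1-\lambda)$, which is strictly less than the second term $(1+\sigma)\sqrt{1-\lambda}$.

The maximum is therefore attained at the unique crossing $c^*\in(c_0,c_1)$, and $p^*:=p(c^*)>0$. In particular,

$$2R^*=C_1(I)+\tfrac12\log(1+c^*)<C_1(I)+\tfrac12\log(1+c_1)=C_{12}(I).\tag{22}$$

Let $S\preceq\Gamma(I)$ be the limit of the error covariance in Appendix A. The bounds there imply $\eta_1^TS\eta_1\le p^*$ and $\eta_2^TS\eta_2\ge c^*$. The vector $v=S\eta_2/\sqrt{\eta_2^TS\eta_2}$ satisfies $vv^T\preceq S$, so

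$$p^*\ge\eta_1^TS\eta_1\ge(\eta_1^Tv)^2\ge p(\eta_2^TS\eta_2)\ge p^*.$$

Equality holds throughout. Hence $\eta_2^TS\eta_2=c^*$, and $S=vv^T$ because $\eta_1$ and $\eta_2$ span $\mathbb R^2$.

The vector $v$ lies on the boundary of $\mathcal E$, since otherwise a small move orthogonal to $\eta_2$ would reduce $|\eta_1^Tv|$. By (16), the limit of $B$ is thus $ff^T$, where $f=v/\sqrt{1-p^*}$ is a unit vector. Exchanging the receivers gives a unit vector $\bar f$ in the same way.

We claim that $\bar f\ne\pm f$. Otherwise $(\eta_1^Tf)^2=(\eta_2^Tf)^2=:j$, so $f$ is a coordinate vector and $j\in\{\alpha'^2,\beta'^2\}$. Since

$$j\ge c^*>c_0=\frac{4\alpha'^2\beta'^2}{\sigma}>\min\{\alpha'^2,\beta'^2\},$$

we have $j\ge\sigma/2$. But equality in both parts of (21) gives $1+\sigma=(1+j)(1+2j)>1+3j$, a contradiction.

**Step 3: The input is asymptotically Gaussian along $f$.** Write $\approx$ when the difference of two random variables tends to zero in $L^1$ along the sequence of codes.

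By (15) and (22), $I(X;Y_2|Y_1,U_1)\to\frac12\log(1+c^*)$. The variable $\eta_2^TD+Z_2$ has mean zero, and its variance tends to $1+c^*$. Hence its conditional law given $(U_1,Y_1)$ has vanishing average relative entropy from $\mathcal N(0,1+c^*)$.

Apply Pinsker's inequality and divide by the characteristic function of $Z_2$. This gives $\mathbb E[e^{\mathrm i\tau\eta_2^TD}|U_1,Y_1]\approx e^{-c^*\tau^2/2}$ for every $\tau$.

Since $\mathbb E[DD^T]\to vv^T$, the difference $D-v\,\eta_2^TD/\sqrt{c^*}$ vanishes in mean square. So for every $\xi\in\mathbb R^2$,

$$\mathbb E[e^{\mathrm i\xi^TD}\,|\,U_1,Y_1]\approx e^{-(\xi^Tv)^2/2}.$$

Recall that $X=\hat X+D$, that $Z_1=\hat Z-\eta_1^TD$, and that $Z_1$ is independent of $(U_1,X)$. Evaluating $\mathbb E[e^{\mathrm i\xi^TX+\mathrm i\tau Z_1}|U_1]$ in two ways gives

$$e^{-\tau^2/2}\,\mathbb E[e^{\mathrm i\xi^TX}|U_1]\approx e^{-((\xi-\tau\eta_1)^Tv)^2/2}\,\mathbb E[e^{\mathrm i\xi^T\hat X+\mathrm i\tau\hat Z}|U_1].$$

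Choose $\tau=-(\xi^Tv)(\eta_1^Tv)/(1-p^*)$. With $X'$ as in (16), this becomes

$$\mathbb E[e^{\mathrm i\xi^TX}|U_1]\approx e^{-(\xi^Tf)^2/2}\,\mathbb E[e^{\mathrm i\xi^TX'}|U_1].\tag{23}$$

By (17), $\mathbb E[X'X'^T]$ converges to the projection $\Pi=I-ff^T$. Thus $f^TX'\to0$ in mean square. Applying (23) at both $\xi$ and $\Pi\xi$ yields

$$\mathbb E[e^{\mathrm i\xi^TX}|U_1]\approx e^{-(\xi^Tf)^2/2}\,\mathbb E[e^{\mathrm i(\Pi\xi)^TX}|U_1].\tag{24}$$

**Step 4: The past outputs cannot predict the input.** Define

$$\psi(\xi)=e^{\|\xi\|^2/2}\,\mathbb E[e^{\mathrm i\xi^TX}|T].$$

Since $T$ is a function of $U_1$, equation (24) implies $\psi(\xi)\approx\psi(\Pi\xi)$. Using $U_2$ instead gives $\psi(\xi)\approx\psi(\bar\Pi\xi)$, where $\bar\Pi=I-\bar f\bar f^T$. Hence, for every fixed $k$,

$$\psi(\xi)\approx\psi\big((\bar\Pi\Pi)^k\xi\big).$$

Because $\bar f\ne\pm f$, we have $(\bar\Pi\Pi)^k\xi\to0$ as $k\to\infty$. The second moments of $X$ are bounded, so $\mathbb E|\psi(\zeta)-1|\to0$ as $\zeta\to0$, uniformly over the codes. Therefore $\psi(\xi)\approx1$ for every $\xi$.

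Let $\gamma$ be the $\mathcal N(0,I+HH^T)$ density, where $H$ has rows $\eta_1^T$ and $\eta_2^T$. Put $\delta_T=\sup_y|p_{Y|T}(y|T)-\gamma(y)|$. The characteristic function of the noise is integrable, so Fourier inversion and dominated convergence give $\mathbb E[\delta_T]\to0$. Also, $Y$ converges in distribution to $\gamma$.

Since $p_{Y|T}\le1/(2\pi)<1$,

$$-\log p_{Y|T}(Y|T)\ge\max\big\{0,\,-\log(\gamma(Y)+\delta_T)\big\}.$$

By Fatou's lemma, $\liminf\mathsf h(Y|T)\ge\mathsf h(\gamma)$. That is,

$$\liminf I(X;Y|T)\ge C_{12}(I).$$

Together with (22), this contradicts (20). ∎
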